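\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ga}[1]{\langle #1\rangle}
\newcommand{\Olog}{\Omega^{\mathrm{log}}}
\newcommand{\Opol}{\Omega^{\mathrm{pol}}}
\DeclareMathOperator{\Aut}{Aut}
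\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Pixton's relations from Chern classes]{Pixton's relations from Chern classes on the moduli space of spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14C17; 14N35}

\begin{abstract}
We prove that Pixton's ideal of tautological relations is generated by the vanishing, above the rank, of the Chern classes of a natural vector bundle over the moduli space of spin curves. This derives Pixton's relations in the Chow ring from the Grothendieck--Riemann--Roch theorem. We also prove that the negative $r$-spin relations imply Pixton's relations if and only if $r\geq 3$, which answers a question of Chidambaram, Garcia-Failde and Giacchetto.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $2g-2+n>0$, let $\cS_{g,n}$ be the strata algebra of the moduli space of stable curves $\Mbar_{g,n}$, as in \cite{PPZRel}. It has a basis of pairs $[\Gamma,\gamma]$, where $\Gamma$ is a stable graph and $\gamma$ is a monomial in classes $\kappa_m$, $m>0$, at the vertices and $\psi_h$ at the half-edges. A monomial of degree greater than $3g_v-3+n_v$ at a vertex $v$ is set to zero. The degree of $[\Gamma,\gamma]$ is $\deg\gamma+|E(\Gamma)|$. Push-forward along the gluing maps defines $\cS_{g,n}\to A^*(\Mbar_{g,n})$, and elements of the kernel are called tautological relations. We use complex coefficients. All generators below are rational, so the results about them also hold over $\bq$.

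Define a {\em closed ideal} $\ci$ to be a collection of graded ideals $\ci_{g,n}\subset\cS_{g,n}$ which is preserved by relabeling the points, by push-forward along the forgetful maps $\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$, and by gluing with arbitrary classes along any stable graph. The tautological relations form a closed ideal. One set of relations {\em implies} another if the closed ideal that it generates contains the other.

\subsection{The relations}
At a vertex $v$ write $\{\sum c_mz^m\}_\kappa=\sum c_m\kappa_m$, where $\kappa_0=2g_v-2+n_v$. For $a=(a_1,\dots,a_n)$ write $|a|=\sum a_i$. A superscript $d$ denotes the degree $d$ part of a class. Consider the series
\[
A_0(z)=\sum_{m\geq0}\frac{(6m)!}{(2m)!(3m)!}(-z)^m,\qquad
A_1(z)=\sum_{m\geq0}\frac{1+6m}{1-6m}\frac{(6m)!}{(2m)!(3m)!}(-z)^m
\]
and for $a\in\{0,1\}^n$ define
\begin{multline}\label{pixton}
R_{g,a}=\sum_{\Gamma,\sigma}\frac{2^{-|E(\Gamma)|-1}}{|\Aut\Gamma|}\Big[\Gamma,\ \prod_v\sigma_v^{g_v-1}e^{-\{\log A_0(\sigma_vz)\}_\kappa}\prod_{i=1}^n\sigma_i^{a_i}A_{a_i}(\sigma_i\psi_i)\\
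\times\prod_{\text{edges}}\frac{\sigma+\sigma'-\sigma'A_0(\sigma\psi)A_1(\sigma'\psi')-\sigma A_1(\sigma\psi)A_0(\sigma'\psi')}{\psi+\psi'}\Big].
\end{multline}
Here $\sigma:V(\Gamma)\to\{\pm1\}$, and each half-edge takes the sign of its vertex. {\em Pixton's ideal} $\cp$ is the closed ideal generated by the classes $R^d_{g,a}$ with $3d>g-1+|a|$. These relations were conjectured by Pixton \cite{PixCon}. They were proven in cohomology in \cite{PPZRel}, using Witten's 3-spin class and Teleman's classification \cite{TelStr}, and in the Chow ring by Janda \cite{JanP1}, using virtual localisation. They do not exhaust the relations in cohomology \cite{CKPPPS}.

A second collection of relations has a more elementary origin. Fix integers $1\leq k<r$, and for $a\in\{0,\dots,r-1\}^n$ put
\[
D=D_{g,a}=g-1+\frac{k(2g-2+n)+|a|}{r}.
\]
When $D\in\bz$, consider the moduli space of twisted stable curves $(C,p_1,\dots,p_n)$ with an $r$th root $L$ of $\omega_{\log}^{-k}(-\sum a_ip_i)$. The degree of $L$ is negative on each component of $C$, so the spaces $H^1(C,L)$ form a vector bundle of rank $D$. For $(r,k)=(2,1)$ this is the bundle over the moduli space of spin curves studied by Norbury \cite{NorNew}.

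Chiodo \cite{ChiTow} calculated the Chern character of this bundle by Grothendieck--Riemann--Roch. Using the Bernoulli polynomials, define for any integer $c$
\[
G_c(z)=\exp\sum_{m>0}(-1)^{m-1}\frac{B_{m+1}(c/r)}{m(m+1)}z^m.
\]
By \cite[Corollary 4]{JPPZ}, the push-forward to $A^*(\Mbar_{g,n})$ of the total Chern class is the image of
\begin{multline}\label{chiodo}
C_{g,a}=\sum_{\Gamma,w}\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\Big[\Gamma,\ \prod_ve^{-\{\log G_{-k}\}_\kappa}\prod_{i=1}^nG_{a_i}(\psi_i)\\
\times\prod_{\text{edges}}\frac{1-G_{w(h)}(\psi_h)G_{w(h')}(\psi_{h'})}{\psi_h+\psi_{h'}}\Big].
\end{multline}
The weighting $w$ assigns an element of $\{0,\dots,r-1\}$ to each half-edge, equal to $a_i$ on the $i$th leg. Modulo $r$, the weights sum to $0$ on each edge and to $-k(2g_v-2+n_v)$ at each vertex. Chern classes vanish above the rank, so $C^d_{g,a}$ is a tautological relation for $d>D$. Our main result is that these relations are exactly Pixton's.

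\begin{theorem}\label{thchern}
Fix any $1\leq k<r$. The classes $C^d_{g,a}$ with $n>0$ and $d>D_{g,a}$ generate $\cp$. For any function $N:\bn\to\bn$, those with $d>D_{g,a}+N(g)$ already generate $\cp$.
\end{theorem}

The proof takes place in the strata algebra and does not assume that Pixton's relations hold. Hence the single case $(r,k)=(2,1)$ gives a new proof of them, which uses neither a virtual class nor the classification of semisimple field theories.

\begin{corollary}
Pixton's relations in $A^*(\Mbar_{g,n})$ follow from Chiodo's formula on the moduli space of $2$-spin curves and the vanishing of Chern classes above the rank.
\end{corollary}

A third collection of relations comes from spectral curves. For $a\in\{1,\dots,r-1\}^n$, let $T_{g,a}\in\cS_{g,n}$ be Givental's graph sum for
\begin{equation}\label{thetacurve}
x=\frac{\zeta^r}{r}-\zeta,\qquad dy=\frac{d\zeta}{\zeta^{k+1}},
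\end{equation}
evaluated on the forms $\zeta^{a_i-1}d\zeta$. It is defined in \eqref{defT} below.

For $k=1$, Chidambaram, Garcia-Failde and Giacchetto \cite[Theorems B and D]{CGG} showed that $(-1)^nT_{g,a}$ is the Givental--Teleman expression for their deformed Theta class. They deduced that $T^d_{g,a}$ vanishes in cohomology for $n>0$ and $d>D$. These are the {\em negative $r$-spin relations}. For $r=2$ they are the relations among $\kappa$ classes conjectured by Kazarian and Norbury \cite{KNoPol}, who expressed such vanishing as regularity in a parameter of the spectral curve.

Two comparisons with $\cp$ were proposed in \cite{CGG}. The authors expected their relations to follow from Pixton's, and this has been proven by Genlik and Janda \cite{GJaFro}. They also asked, following \cite[Corollary 3.24]{CGG}, whether their relations imply Pixton's, since the Theta class is much easier to construct than Witten's class. The case $k=1$ of the next theorem answers this question.

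\begin{theorem}\label{ththeta}
Fix any $1\leq k<r$, and let $n>0$.
\begin{enumerate}
\item[(i)] We have $T^d_{g,a}\in\cp$ for $d>D$, and $T^D_{g,a}-r^{D-g+1}C^D_{g,a}\in\cp$ when $D\in\bz$.
\item[(ii)] The classes $T^d_{g,a}$ with $d>D$ generate $\cp$ if and only if $r\geq k+2$.
\end{enumerate}
\end{theorem}

The implications between the three collections are therefore:
\begin{center}
\smallskip
Chern class relations for any one pair $(r,k)$ $\ \Leftrightarrow\ $ Pixton's relations,

\smallskip
negative $r$-spin, any one $r\geq3$ $\ \Leftrightarrow\ $ Pixton's relations $\ \Rightarrow\ $ negative $2$-spin,
\smallskip
\end{center}
and the last arrow cannot be reversed.

Part (i) also applies to the classes $\Theta^{r,s}$ of Bouchard, Chidambaram, Giacchetto and Shadrin \cite{BCGS}. These are normalised top Chern classes of the bundles above, and their descendant integrals are calculated in \cite{BCGS}. We obtain the formula
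\[
\Theta^{r,r-k}_{g,n}(a)=(-k)^{2-2g-n}\,T^D_{g,a}\in A^D(\Mbar_{g,n}),\qquad n>0.
\]

The new content of Theorems~\ref{thchern} and~\ref{ththeta} is chiefly that the relations generate all of $\cp$. For $k=1$, the inclusion $T^d_{g,a}\in\cp$ is the theorem of \cite{GJaFro}, whose proof also passes through Chiodo's relations, and we claim no priority for the inclusion $C^d_{g,a}\in\cp$. Relations from Chiodo's formula were studied earlier by Clader \cite{ClaRel}, and Clader and Janda \cite{CJaPix} used them to show that the double ramification relations lie in $\cp$.

Janda \cite{JanFro} proved that the relations given by cancellation of poles in a generically semisimple cohomological field theory with flat unit lie in $\cp$. We use his idea of comparing with the 3-spin theory at a general point of the discriminant. For the curve \eqref{thetacurve} the unit is not flat, and it acquires a pole when the curve degenerates. Our proof that the relations lie in $\cp$ extends Janda's theorem to a large class of such degenerations. The terms in the next statement are defined in Section~\ref{sec:reg}.

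\begin{theorem}\label{threg}
Consider a family of spectral curves such that, near each zero of $dx$,
\[
dy=\frac{h(\zeta,b)\,d\zeta}{\prod_i(\zeta-c_i(b))^{m_i}},\qquad m_i\geq2,
\]
where $h$ and the $c_i$ are holomorphic, $h$ does not vanish, and the product may be empty. Then its graph sums with $n>0$ are holomorphic in the parameter $b$ modulo $\cp$.
\end{theorem}

Section~\ref{sec:graph} sets up graph sums and their regularity modulo a closed ideal. Section~\ref{sec:models} identifies \eqref{pixton} and \eqref{chiodo} with graph sums, and shows that regularity at a double zero of $dx$ is equivalent to Pixton's relations. In Section~\ref{sec:gen} we use a push-forward formula to carry regularity from a line of spectral curves to a plane that contains such a double zero. This proves that the relations imply Pixton's. The opposite inclusions and Theorem~\ref{threg} are proven in Section~\ref{sec:van} via Hartogs' theorem.

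\section{Graph sums}\label{sec:graph}

In this section we recall Givental's graph sum \cite{GivGro,PPZRel} and its construction from a spectral curve \cite{DOSS,EynInv}. The identities in Section~\ref{sec:push} are familiar in cohomology. We include proofs because we need them in the strata algebra, where no relations may be used.

Let $J$ be a finite set, and equip $H=\bc[[z]]^J$ with the pairing
\[
(f,f')=\sum_{j\in J}f_j(z)f'_j(-z).
\]
A {\em frame} is a collection of $|J|$ vectors $e_a\in H$ such that the matrix $\eta_{ab}=(e_a,e_b)$ is invertible and independent of $z$. A frame is a basis of $H$ over $\bc[[z]]$, and
\begin{equation}\label{expand}
f=\sum\eta^{ab}(f,e_b)\,e_a,\qquad f\in H.
\end{equation}
The $J\times J$ matrix $\Delta(z,w)=\sum\eta^{ab}e_a(z)\otimes e_b(w)$ depends only on the $\bc$-span $V$ of the frame. It satisfies $\Delta(z,-z)=1$, so
\[
E(z,w)=\frac{1-\Delta(z,w)}{z+w}
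\]
is a power series. A {\em vacuum} is a vector $\nu\in H$ with all $\nu_j(0)\neq0$. It defines at any vertex $v$ the class
\[
\ck_j=e^{-\{\log\nu_j\}_\kappa}=\nu_j(0)^{2-2g_v-n_v}e^{-\{\log(\nu_j/\nu_j(0))\}_\kappa}.
\]
Given a frame, a vacuum and $f_1,\dots,f_n\in H$, define
\begin{equation}\label{graphsum}
\Omega_{g,n}(f_1,\dots,f_n)=\sum_{\Gamma,j}\frac1{|\Aut\Gamma|}\Big[\Gamma,\prod_v\ck_{j(v)}\prod_{i=1}^nf_{i,j(i)}(\psi_i)\prod_{\text{edges}}E_{j(h)j(h')}(\psi_h,\psi_{h'})\Big].
\end{equation}
The sum is over stable graphs with a labeling $j:V(\Gamma)\to J$, and each half-edge takes the label of its vertex. Multiplying $f_i$ by $z$ multiplies $\Omega_{g,n}$ by $\psi_i$.

\subsection{Push-forward properties}\label{sec:push}

\begin{lemma}\label{frame}
Let $\Omega$ and $\Omega'$ be defined by two frames and the same vacuum. Then $\Omega'_{g,n}(f_1,\dots,f_n)$ is the sum over stable graphs $\Gamma$, weighted by $1/|\Aut\Gamma|$, of the classes obtained by gluing the $\Omega_{g_v,n_v}$, with $f_i$ inserted at the legs and the tensor $E'-E$ inserted at the edges.
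\end{lemma}
\begin{proof}
In \eqref{graphsum} for $\Omega'$, write $E'=E+(E'-E)$ on each edge and expand. Then collect terms according to the graph obtained by contracting the edges that carry $E$.
\end{proof}

Suppose that the leg $n+1$ lies at a vertex which remains stable when the leg is forgotten. Let $f\in\bc[[z]]$, put $u=f(0)/\nu_j(0)$, and let $F$ be a series in the other $\psi$ classes at the vertex. The map $\pi_*:\cS_{g,n+1}\to\cS_{g,n}$ is defined there by $\kappa_m=\pi^*\kappa_m+\psi_{n+1}^m$, by $\pi_*\psi_{n+1}^{m+1}=\kappa_m$ and by the string equation. These give
\begin{equation}\label{push}
\pi_*\big(\ck_j\,f(\psi_{n+1})F\big)=\ck_j\Big\{\frac{f-u\nu_j}{z\nu_j}\Big\}_\kappa F+u\,\ck_j\sum_h\frac{F-F|_{\psi_h=0}}{\psi_h}.
\end{equation}
If the vertex does not remain stable, it is rational and trivalent, and $\pi_*$ contracts it.

\begin{lemma}\label{vacuum}
Fix the frame and vary the vacuum as $\nu+tf$. Then
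\[
\frac{d}{dt}\Omega_{g,n}(f_1,\dots,f_n)=-\pi_*\Omega_{g,n+1}(f_1,\dots,f_n,zf).
\]
In particular $\pi_*\Omega_{g,n+1}(f_1,\dots,f_n,z\nu)=(2g-2+n)\Omega_{g,n}(f_1,\dots,f_n)$.
\end{lemma}
\begin{proof}
It is enough to consider $t=0$. The insertion $zf$ vanishes at a trivalent rational vertex. At any other vertex \eqref{push} replaces $\ck_j$ by $\{f_j/\nu_j\}_\kappa\ck_j=-\frac{d}{dt}\ck_j$. For the last statement take $f=\nu$, and note that $\Omega_{g,n}$ is homogeneous of degree $2-2g-n$ in $\nu$.
\end{proof}

\begin{lemma}\label{shift}
Let the frame and the vacuum depend on a parameter $t$. Suppose that at some value of $t$
\[
z\dot\nu=U\nu-\varphi,\qquad z\dot e_a=Ue_a-m_a-zm'_a,
\]
where $U$ is a diagonal matrix independent of $z$, and $\varphi,m_a,m'_a\in V$. Then at this value
\[
\frac{d}{dt}\Omega_{g,n}(e_{a_1},\dots,e_{a_n})=\pi_*\Omega_{g,n+1}(e_{a_1},\dots,e_{a_n},\varphi)-\sum_{i=1}^n\Omega_{g,n}(e_{a_1},\dots,m'_{a_i},\dots,e_{a_n}).
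\]
\end{lemma}
\begin{proof}
Let $\Phi=\Phi(z)$ be the matrix with $\Phi(0)=1$ whose columns span $V$, and put $\Psi=\Phi(w)^T$. Then $\Delta=\Phi\Psi$, and $e_a=\Phi c_a$ for vectors $c_a$ independent of $z$. Setting $z=0$ in the hypothesis shows that the entries of $U$ are $u_j=\varphi_j(0)/\nu_j(0)$ and that $m_a=\Phi Uc_a$. Hence
\[
\dot e_a+m'_a=Xc_a,\qquad X(z)=\frac{U\Phi-\Phi U}{z}.
\]
It follows that $\dot\Phi=X+\Phi W$ for a constant matrix $W$. From $\Phi(z)\Phi(-z)^T=1$ we get $X(z)\Phi(-z)^T+\Phi(z)X(-z)^T=0$, and differentiating the same identity in $t$ then gives $W+W^T=0$. Thus $\dot\Delta=X(z)\Psi+\Phi X(w)^T$. Using $\Delta=1-(z+w)E$ we find
\begin{equation}\label{Edot}
\dot E=\frac{\Phi U\Psi}{zw}-\frac1{z+w}\Big(\frac{U\Delta}{z}+\frac{\Delta U}{w}\Big)=\frac{UE}{z}+\frac{EU}{w}+\frac{\Phi U\Psi-U}{zw}.
\end{equation}

A stable graph with $n+1$ legs is obtained from a stable graph $\Gamma$ with $n$ legs by attaching the last leg either to a vertex, or to a new trivalent rational vertex placed on a leg or an edge. A new vertex with label $j$ contributes $u_j$. We group the terms of $\pi_*\Omega_{g,n+1}$ by the vertex, leg or edge of $\Gamma$ that they modify.

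At a vertex, the first term of \eqref{push} gives $-\{\dot\nu_j/\nu_j\}_\kappa\ck_j=\dot\ck_j$. At a leg carrying $e_a$, the second term of \eqref{push} and the new vertex give
\[
\frac{U(\Phi-1)c_a}{z}+E(z,0)Uc_a=Xc_a=\dot e_a+m'_a,
\]
since $E(z,0)=(1-\Phi)/z$. At an edge they give
\[
U\frac{E(z,w)-E(0,w)}{z}+\frac{E(z,w)-E(z,0)}{w}U+E(z,0)UE(0,w).
\]
Since $E(0,w)=(1-\Psi)/w$, this equals \eqref{Edot}. The lemma now follows from the Leibniz rule.
\end{proof}

\subsection{Spectral curves}
Let $x(\zeta)$ be holomorphic near a finite set of simple zeros $\{\zeta_j\mid j\in J\}$ of $dx$. Near $\zeta_j$ choose a coordinate $\xi$ with $x=x(\zeta_j)+\frac12\xi^2$. For a holomorphic 1-form $f=\sum f_m\xi^md\xi$ define
\[
\ga f_j=\sum_{m\geq0}(2m-1)!!\,f_{2m}z^m.
\]
This is the Laplace expansion of $(2\pi z)^{-1/2}\int e^{-(x-x(\zeta_j))/z}f$, and it gives a vector $\ga f\in H$. For any holomorphic function $\gamma$,
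\begin{equation}\label{parts}
\ga{\gamma\,dx}=z\ga{d\gamma}.
\end{equation}
If $x$ depends on a parameter $t$ and $f$ does not, then
\begin{equation}\label{vary}
z\frac{d}{dt}\ga f_j=\dot x(\zeta_j)\ga f_j-\ga{\dot xf}_j.
\end{equation}
Indeed, the derivative of $f$ at fixed $\xi$ is $d\gamma$ for $\gamma=(\dot x(\zeta_j)-\dot x)f/dx$, so \eqref{vary} follows from \eqref{parts}.

The pairing on $H$ becomes Saito's higher residue pairing \cite{SaiHig}:
\begin{equation}\label{residue}
(\ga f,\ga{f'})=\sum_{l\geq0}z^l\sum_{j\in J}\Res_{\zeta_j}\ f'\cdot\Big(\frac{d}{dx}\Big)^l\frac{f}{dx}.
\end{equation}
To check this at one zero, take $f=\xi^\alpha d\xi$ and $f'=\xi^\beta d\xi$. The residue vanishes unless $\alpha+\beta=2l$, and then it is the product of $l$ factors $(\alpha-1)(\alpha-3)\cdots(1-\beta)$. This is zero for $\alpha$ odd and $(-1)^{\beta/2}(\alpha-1)!!(\beta-1)!!$ for $\alpha$ even, as required.

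By a {\em spectral curve} we mean such a function $x$ together with a 1-form $\nu=dy$ which is holomorphic and non-zero at each $\zeta_j$. A collection of forms $e_a$ is a frame if the $\ga{e_a}$ are. It takes the place of the bidifferential of topological recursion. We write $\Omega_{g,n}(f_1,\dots,f_n)$ for \eqref{graphsum} with vacuum $\ga\nu$ and insertions $\ga{f_i}$. It does not depend on the signs of the coordinates $\xi$.

We use two explicit frames. For $r\geq2$ put
\[
q=\zeta^{r-1}+\sum_{i=1}^{r-1}t_i\zeta^{i-1},\qquad p=\zeta q-\delta,\qquad \varphi_a=\zeta^{a-1}d\zeta.
\]

\begin{lemma}\label{frames}
Assume that the zeros of $dx$ are simple, and let $J$ index all of them.
\begin{enumerate}
\item[(a)] For $dx=q\,d\zeta$, the forms $\varphi_1,\dots,\varphi_{r-1}$ are a frame. The matrix $\eta$ is polynomial in the $t_i$ with determinant $\pm1$.
\item[(b)] For $dx=p\,d\zeta/\zeta$ with $\delta\neq0$, the forms $\varphi_0,\dots,\varphi_{r-1}$ are a frame. We have $\eta_{00}=1/\delta$, and for $a,b>0$ we have $\eta_{0b}=0$ while $\eta_{ab}$ is the same as in {\rm(a)}.
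\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the $l$th form in \eqref{residue} for the pair $\varphi_a,\varphi_b$ is $O(\zeta^{a+b-1-(l+1)r})d\zeta$ at infinity, so it has no residue there if $l>0$. In (b) it is also holomorphic at $\zeta=0$ if $l>0$, because $\frac{d}{dx}=\frac{\zeta}{p}\frac{d}{d\zeta}$. Hence only $l=0$ contributes.

In (a), $\eta_{ab}$ is the sum of the finite residues of $\zeta^{a+b-2}d\zeta/q$. It is polynomial in the $t_i$, and equals $0$ for $a+b<r$ and $1$ for $a+b=r$. In (b), $\eta_{ab}$ is minus the sum of the residues of $\zeta^{a+b-1}d\zeta/p$ at $0$ and $\infty$. The stated values follow from $p(0)=-\delta$ and $1/p-1/(\zeta q)=O(\zeta^{-2r})$.
\end{proof}

Denote the graph sums in (a) and (b) by $\Opol$ and $\Olog$. Unless stated otherwise the vacuum is $\nu=\varphi_{-k}=\zeta^{-k-1}d\zeta$. We abbreviate $\Omega_{g,n}(\varphi_{a_1},\dots,\varphi_{a_n})$ to $\Omega_{g,a}$ and define
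\begin{equation}\label{defT}
T_{g,a}=\Opol_{g,a}\big|_{q=\zeta^{r-1}-1}.
\end{equation}
The $R$-matrix that \cite{DOSS} assigns to the standard bidifferential on $\mathbb{P}^1$ is given by the Laplace expansions of the forms $d\big(1/(\zeta-\zeta_j)\big)$. By \eqref{parts} this corresponds to the frame $dx/(\zeta-\zeta_j)$, which has the same span as $\varphi_1,\dots,\varphi_{r-1}$. So for $k=1$, \eqref{defT} is the graph sum used in \cite{CGG}, up to the sign $(-1)^n$ coming from their choice of vacuum $-\nu$.

Give $t_i$ weight $r-i$ and $\delta$ weight $r$. Rescaling the parameters by $\lambda$ with these weights replaces $\ga{\varphi_c}(z)$ by $\lambda^{c-r/2}\ga{\varphi_c}(\lambda^{-r}z)$, and $E(z,w)$ by $\lambda^{-r}E(\lambda^{-r}z,\lambda^{-r}w)$. Since $(k+\frac r2)(2g-2+n)+|a|-\frac{rn}2=rD$, in both cases
\begin{equation}\label{weight}
\Omega^d_{g,a}\ \text{ is homogeneous of weight }\ r(D-d).
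\end{equation}

\subsection{Regularity modulo a closed ideal}\label{sec:reg}
Let $(\cb,b_0)$ be a germ of a complex manifold with local ring $\co$, and let $Z\subset\bc$ be finite. A {\em family of spectral curves} consists of a holomorphic function $x(\zeta,b)$ and a meromorphic relative 1-form $\nu=dy$, both defined near $Z\times\{b_0\}$. The points of $Z$ are required to be isolated zeros of $dx$ at $b=b_0$, of any multiplicity. Call $b$ {\em good} if the zeros of $dx$ near $Z$ are simple and $\nu$ is holomorphic and non-zero at them. We require the general point of $\cb$ to be good.

A {\em form} will mean a holomorphic relative 1-form near $Z\times\{b_0\}$. The sum of residues in \eqref{residue} is an integral over fixed circles around the points of $Z$. Hence the pairing of two forms lies in $\co[[z]]$. A frame of the family is a collection of forms which is a frame at each good point, and whose matrix $\eta$ is invertible at $b_0$. The graph sums are then holomorphic functions on the set of good points.

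\begin{definition}\label{defreg}
Let $\ci$ be a closed ideal. A family with a frame is {\em $\ci$-regular} if for all $g$, all $n>0$ and all forms $f_i$, the image of $\Omega_{g,n}(f_1,\dots,f_n)$ in $\cS_{g,n}/\ci_{g,n}$ extends holomorphically to a neighbourhood of $b_0$.
\end{definition}

By \eqref{expand}, each $\ga f$ is an $\co[[z]]$-linear combination of the frame. So it is enough to test regularity with all $f_i$ taken from the frame. Regularity is preserved by any change of base whose general point maps to a good point.

We will use the normal form theorem \cite{LevTra}. Near a zero of $dx$ of multiplicity $\mu$, there is a change of coordinate, holomorphic in $b$, after which $dx/d\zeta$ is a monic polynomial of degree $\mu$.

\begin{lemma}\label{local}
Every family has a frame, and $\ci$-regularity does not depend on the frame. A family is $\ci$-regular if and only if its germ at each point of $Z$ is $\ci$-regular.
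\end{lemma}
\begin{proof}
Given two frames $e_a$ and $e'_a$, \eqref{expand} gives
\[
\Delta-\Delta'=\sum\beta^{ab}(z,w)\,\ga{e_a}(z)\otimes\ga{e_b}(w),\qquad\beta^{ab}\in\co[[z,w]].
\]
The left side vanishes at $w=-z$, so each $\beta^{ab}$ is divisible by $z+w$. Hence $E'-E$ also has coefficients in $\co[[z,w]]$. Lemma~\ref{frame} now expresses $\Omega'_{g,n}$ through the $\Omega_{g_v,n_v}$, using gluing, $\psi$ classes and holomorphic coefficients. If $n>0$ then all $n_v>0$. Since $\ci$ is closed, regularity of $\Omega$ implies regularity of $\Omega'$.

By the normal form theorem and Lemma~\ref{frames}(a), the germ at each point of $Z$ has a frame. Extend these forms by zero near the other points of $Z$ and take their union. This is a frame for which $E$ is block diagonal, so $\Omega_{g,n}$ is the sum of the graph sums of the germs. Inserting forms supported near one point of $Z$ isolates the corresponding summand.
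\end{proof}

A germ at a simple zero of $dx$, at which $\nu$ is holomorphic and non-zero, is $\ci$-regular for every $\ci$.

\section{Relation to the 3-spin and Chiodo classes}\label{sec:models}

\subsection{A double zero of $dx$}
The next proposition is a version of Janda's comparison \cite{JanFro}, for an arbitrary vacuum and an arbitrary closed ideal.

\begin{proposition}\label{A2}
Suppose that $Z$ is a single point, at which $dx$ has a double zero and $\nu$ is holomorphic and non-zero. Then the family is $\ci$-regular if and only if $\cp\subset\ci$.
\end{proposition}
\begin{proof}
We may assume that $dx=(\zeta^2-\tau(b))d\zeta$ with $\tau(b_0)=0$, and use the frame $d\zeta,\zeta d\zeta$. To prove regularity, we may enlarge the base so that $\tau$ is an independent coordinate. To prove the converse, we may restrict to a disc through $b_0$ on which $\tau$ is not identically zero. In both cases the good points are the complement of a coordinate hyperplane $\{b_1=0\}$.

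We first show that regularity does not depend on $\nu$. Let $\nu_0$ and $\nu_1$ be holomorphic and non-zero at $(0,b_0)$, and suppose that the family is $\ci$-regular for $\nu_0$. Rescaling a vacuum by a constant rescales each $\Omega_{g,n}$, so we may assume that $f=\nu_1-\nu_0$ vanishes at $(0,b_0)$. Then $\nu_0+tf$ is non-zero on a fixed neighbourhood of $(0,b_0)$ for all $|t|<2$. Its graph sums are holomorphic for $b_1\neq0$ and $|t|<2$. By Lemma~\ref{vacuum}, their $l$th derivatives at $t=0$ are
\[
(-1)^l(\pi_*)^l\,\Omega_{g,n+l}(f_1,\dots,f_n,zf,\dots,zf),
\]
which are regular modulo $\ci$. So in the Laurent expansion in $b_1$, taken modulo $\ci$, the coefficient of each negative power vanishes to all orders at $t=0$. It therefore vanishes at $t=1$.

It remains to consider $\nu=d\zeta$. At a zero $c=\sigma\sqrt\tau$ of $dx$, where $\sigma=\pm1$, we have $x-x(c)=c(\zeta-c)^2+\frac13(\zeta-c)^3$. Expanding the exponential of the cubic term gives
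\[
\ga{\zeta^ad\zeta}_\sigma=(2c)^{-1/2}c^aA_a\Big(\frac{-z}{576\,c^3}\Big),\qquad a=0,1.
\]
The matrix $\eta$ is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In \eqref{graphsum}, move the factor $(2c)^{-1/2}$ from each half-edge to its vertex, which then has the factor $(2c)^{g_v-1}$. The numerator of the edge term becomes
\[
c+c'-c'A_0A_1'-cA_1A_0',
\]
where a prime refers to the second half-edge. Since $\sum_v(g_v-1)+|E(\Gamma)|=g-1$, comparison with \eqref{pixton} gives
\[
\Omega^d_{g,n}(\zeta^{a_1}d\zeta,\dots,\zeta^{a_n}d\zeta)=2^g(-576)^{-d}\,\tau^{(g-1+|a|-3d)/2}\,R^d_{g,a}.
\]
The left side is single-valued in $\tau$, so $R^d_{g,a}=0$ when the exponent is not an integer. Thus the family is $\ci$-regular if and only if $\ci$ contains all generators of $\cp$ with $n>0$. These imply the generators with $n=0$, because $(2g-2)\Omega_{g,0}=\pi_*(\psi_1\Omega_{g,1}(d\zeta))$ by Lemma~\ref{vacuum}.
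\end{proof}

\subsection{Chiodo classes}
The spectral curve for Chiodo's classes was found in \cite{LPSZ}. We repeat the calculation in our normalisation.

\begin{proposition}\label{chiodocurve}
At $p=\zeta^r-1$, the degree $d$ part of $\Olog_{g,a}$ equals $r^{d-g+1}C^d_{g,a}$ if $D\in\bz$, and vanishes otherwise.
\end{proposition}
\begin{proof}
The zeros $\zeta_j$ are the $r$th roots of unity. Substituting $\zeta=\zeta_ju^{1/r}$ gives $x-x(\zeta_j)=(u-1-\log u)/r$. For $M=1/(rz)\to+\infty$, Stirling's series gives
\[
\int_0^\infty e^{-M(u-1-\log u)}u^{c/r}\frac{du}u=\frac{e^M\,\Gamma(M+c/r)}{M^{M+c/r}}\sim\sqrt{\frac{2\pi}{M}}\;G_c(1/M).
\]
Hence $\ga{\varphi_c}_j=r^{-1/2}\zeta_j^cG_c(rz)$ for every integer $c$. By Lemma~\ref{frames} and its proof, the basis dual to $\varphi_c$, $0\leq c<r$, is $\varphi_{\bar c}$, where $0\leq\bar c<r$ and $c+\bar c\equiv0$ modulo $r$. Therefore
\[
E_{jj'}(z,w)=\frac1r\sum_{c=0}^{r-1}\zeta_j^c\zeta_{j'}^{\bar c}\,\frac{1-G_c(rz)G_{\bar c}(rw)}{z+w}.
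\]
Insert this in \eqref{graphsum} and regard $c,\bar c$ as weights on the half-edges. The label of a vertex enters only through $\zeta_j$ raised to the power $k(2g_v-2+n_v)+\sum_hw(h)$. Summing over it imposes the vertex condition in \eqref{chiodo} and gives a factor $r$. These conditions have no solution unless $D\in\bz$.

The constant factors multiply to $r^{g-1+|V(\Gamma)|-|E(\Gamma)|}=r^{g-h^1(\Gamma)}$. The rescaling of $z$ gives a further $r^d$ in degree $d$. Comparison with \eqref{chiodo} completes the proof.
\end{proof}

\section{Generation of Pixton's ideal}\label{sec:gen}

In this section we show that the relations of Theorems~\ref{thchern} and~\ref{ththeta} imply Pixton's relations. The two cases have a common proof.

\begin{proposition}\label{generate}
Let $\ci$ be a closed ideal and $N:\bn\to\bn$ any function. Suppose that one of the following holds for all $g$, all $n>0$, all $a$ and all $d>D_{g,a}+N(g)$:
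\begin{enumerate}
\item[(C)] $C^d_{g,a}\in\ci$, where $1\leq k\leq r-1$;
\item[(T)] $T^d_{g,a}\in\ci$, where $1\leq k\leq r-2$.
\end{enumerate}
Then $\cp\subset\ci$.
\end{proposition}
\begin{proof}
Put $\rho=r$ in case (C) and $\rho=r-1$ in case (T), so that $k<\rho$. For $(s,t)\in\bc^2$ let
\[
F=\zeta^\rho+t\zeta^k-s.
\]
Let $\Omega$ be $\Olog$ with $p=F$ in case (C), and $\Opol$ with $q=F$ in case (T). The good points are those where $s\neq0$ and $F$ has simple roots. They form a connected open set which contains $\{t=0,\ s\neq0\}$. The weights of $s$ and $t$ are $\rho$ and $\rho-k>0$.

\smallskip
1. {\em The line $t=0$.} By \eqref{weight}, $\Omega^d_{g,a}|_{t=0}$ is $s^{r(D-d)/\rho}$ times its value at $s=1$, and it vanishes unless the exponent is an integer. The value at $s=1$ is given by Proposition~\ref{chiodocurve} or by \eqref{defT}. Since $r/\rho\leq2$, the hypothesis implies that
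\begin{equation}\label{line}
s^{2N(g)}\,\Omega_{g,a}\big|_{t=0}\ \text{ is a polynomial in $s$ modulo }\ci
\end{equation}
for all $n>0$ and all $a$. The order of the pole is thus bounded independently of $n$.

\smallskip
2. {\em Derivatives in $t$.} In case (C) we have $\dot x=\zeta^k/k$, and in case (T) we have $\dot x=\zeta^{k+1}/(k+1)$. So the form $\varphi=\dot x\nu$ is $\varphi_0/k$, respectively $\varphi_1/(k+1)$. In both cases it is a constant multiple of a member of the frame.

For each $\varphi_c$ in the frame, division by the monic polynomial $F$ gives
\[
\dot x\varphi_c=m_c+\gamma_c\,dx,
\]
where $m_c$ lies in the span of the frame and $\gamma_c$ is a polynomial in $\zeta$ of degree at most $r-2$. Thus $d\gamma_c$ lies in the span of the frame, with coefficients in $\bc[s,t]$. By \eqref{parts} and \eqref{vary}, Lemma~\ref{shift} applies with $U=\mathrm{diag}(\dot x(\zeta_j))$ and $m'_c=d\gamma_c$. At every good point we obtain
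\begin{equation}\label{flow}
\frac{\partial}{\partial t}\Omega_{g,a}=\pi_*\Omega_{g,n+1}(\varphi_{a_1},\dots,\varphi_{a_n},\varphi)-\sum_{i=1}^n\Omega_{g,n}(\varphi_{a_1},\dots,d\gamma_{a_i},\dots,\varphi_{a_n}).
\end{equation}
The right side involves only the genus $g$, and $\ci$ is preserved by $\pi_*$. By \eqref{line} and induction on $l$, simultaneously for all $n>0$ and $a$,
\[
s^{2N(g)}\,\partial_t^l\Omega^d_{g,a}\big|_{t=0}\ \text{ is a polynomial in $s$ modulo }\ci.
\]

\smallskip
3. {\em The Taylor series terminates.} This polynomial is homogeneous of weight
\[
2\rho N(g)+r(D-d)-l(\rho-k).
\]
The weight is negative for large $l$, and then the polynomial is zero. Hence, near $\{t=0,\ s\neq0\}$, the function $\Omega_{g,a}$ agrees modulo $\ci$ with a polynomial in $t$, $s$ and $s^{-1}$. By analytic continuation it does so at all good points. The family is therefore $\ci$-regular at every point with $s\neq0$.

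\smallskip
4. {\em A double zero.} Take $t=-\rho/k$ and $s=1-\rho/k\neq0$. Then
\[
F(1)=F'(1)=0,\qquad F''(1)=\rho(\rho-k)\neq0.
\]
So $dx$ has a double zero at $\zeta=1$, where $\nu$ is holomorphic and non-zero. By Lemma~\ref{local} the germ at $\zeta=1$ is $\ci$-regular, and Proposition~\ref{A2} gives $\cp\subset\ci$.
\end{proof}

\begin{remark}
For $(r,k)=(2,1)$, case (C) uses the curves $x=\frac12\zeta^2+t\zeta-s\log\zeta$. The deformation in $t$ is produced by the insertion $\varphi_0$, that is, by Ramond points. The negative 2-spin relations have no such insertion.
\end{remark}

\section{Vanishing modulo Pixton's ideal}\label{sec:van}

In this section we prove the opposite inclusions. The difficulty is that zeros of $dx$ run into a pole of $\nu$. A logarithmic term in $x$ keeps them apart, and the next proposition controls the limit in which this term is removed.

\subsection{A logarithmic deformation}
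Here we allow the vacuum $\nu=h(\zeta,b)\zeta^{-k-1}d\zeta$ for any $k\geq1$, where $h$ is holomorphic and non-vanishing near $(0,b_0)$. The parameters $(t_1,\dots,t_{r-1},\delta)$ are taken small enough that the roots of $p$ lie in the domain of $h$. When $h=1$ they range over all of $\bc^r$.

\begin{proposition}\label{hartogs}
For $n>0$ and $a\in\{0,\dots,r-1\}^n$, the image of $\Olog_{g,a}$ in $\cS_{g,n}/\cp_{g,n}$ extends holomorphically to all values of the parameters. If all $a_i>0$, the extension agrees with $\Opol_{g,a}$ at those points of $\{\delta=0\}$ where the latter is defined.
\end{proposition}
\begin{proof}
Let $Y$ be the set of parameters at which either $p$ has a root of multiplicity at least three, or $\delta=0$ and $p=\zeta q$ has a multiple root. Since $p$ runs over monic polynomials, $Y$ has codimension at least two. By Hartogs' theorem it is enough to extend to the points outside $Y$. For $\delta\neq0$ the roots of $p$ are non-zero, and the extension exists by Lemma~\ref{local} and Proposition~\ref{A2}.

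Now take a point outside $Y$ with $\delta=0$, so that $q$ has simple non-zero roots. Let $\co'$ be the ring of germs at this point of holomorphic functions of $\sqrt\delta$ and the other parameters. Nearby, $p$ has roots $\zeta_1,\dots,\zeta_{r-1}$ close to those of $q$, and one root $\zeta_0$ close to $0$. For $j>0$ the series $\ga{\varphi_c}_j$ and $\ga\nu_j$ lie in $\co'[[z]]$. At $\delta=0$ they specialise to the series for $dx=q\,d\zeta$.

At $\zeta_0$ substitute $\zeta=\delta u$. Then
\[
dx=\delta\,d\tilde x,\qquad d\tilde x=\big(q(\delta u)-1/u\big)du,
\]
and $d\tilde x$ has a simple zero near $u=1/q(0)$ which persists at $\delta=0$. The expansion of a form with respect to $x$ is $\delta^{-1/2}$ times its expansion with respect to $\tilde x$, evaluated at $z/\delta$. Therefore
\[
\ga{\varphi_c}_0\in\delta^{c-1/2}\co'[[z/\delta]],\qquad\ga\nu_0\in\delta^{-k-1/2}\co'[[z/\delta]]^\times.
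\]
By Lemma~\ref{frames}, $\Delta=\delta\ga{\varphi_0}\otimes\ga{\varphi_0}+\sum_{c,c'>0}\eta^{cc'}\ga{\varphi_c}\otimes\ga{\varphi_{c'}}$ with holomorphic $\eta^{cc'}$. So for $j,j'>0$,
\[
E_{00}\in\delta^{-1}\co'[[z/\delta,w/\delta]],\qquad E_{j0}\in\delta^{1/2}\co'[[z,w/\delta]],\qquad E_{jj'}\in\co'[[z,w]].
\]
For $E_{j0}$ we have used that $z+w=z+\delta\cdot(w/\delta)$ is monic in $z$, so that dividing by it loses no power of $\delta$. At $\delta=0$, the $E_{jj'}$ specialise to the edge terms of $\Opol$.

Consider a vertex $v$ with label $0$ in \eqref{graphsum}. Its $\kappa$ and $\psi$ classes have total degree at most $3g_v-3+n_v$, and each unit of degree costs at most one power of $\delta$. Together with the constant term of $\ck_0$, this leaves a power of $\delta$ with exponent at least
\[
(k+\tfrac12)(2g_v-2+n_v)-(3g_v-3+n_v)\geq\tfrac12n_v.
\]
Give one factor $\delta^{1/2}$ to each half-edge at $v$. Then an edge with labels $0,0$ carries $\delta^0$, an edge with labels $j,0$ for $j>0$ carries $\delta$, and the $i$th leg, if it lies at a vertex with label $0$, carries $\delta^{a_i}$.

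Every term therefore has coefficients in $\co'$. Since $\Olog_{g,a}$ is single-valued and bounded, it extends across $\delta=0$. Finally, suppose that all $a_i>0$. The graphs are connected and have a leg, so any graph with a label $0$ has an edge with labels $j,0$ for some $j>0$ or a leg at a vertex with label $0$. Its term vanishes at $\delta=0$. The remaining terms give $\Opol_{g,a}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thchern} and~\ref{ththeta}]
Take $h=1$. By Proposition~\ref{hartogs} and \eqref{weight}, the degree $d$ part of $\Olog_{g,a}$, modulo $\cp$, is an entire function on $\bc^r$ of weight $r(D-d)$. All coordinates have positive weight. So this function is zero for $d>D$ and constant for $d=D$.

If $D\in\bz$, its value at $p=\zeta^r-1$ is $r^{d-g+1}C^d_{g,a}$ by Proposition~\ref{chiodocurve}. If all $a_i>0$, its value at $p=\zeta^r-\zeta$ is $T^d_{g,a}$. This proves Theorem~\ref{ththeta}(i), and also that $C^d_{g,a}\in\cp$ for $d>D$. Together with Proposition~\ref{generate} we obtain Theorem~\ref{thchern}, and Theorem~\ref{ththeta}(ii) for $r\geq k+2$.

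It remains to consider $r=k+1$. In genus zero, $|a|\geq n$ gives
\[
D\geq-1+\frac{k(n-2)+n}{k+1}>n-3,
\]
so $T^d_{0,a}$ is zero in $\cS_{0,n}$ for $d>D$. None of the operations on closed ideals lowers the genus. Hence the closed ideal generated by the $T^d_{g,a}$ with $d>D$ is zero in genus zero. On the other hand, the element $R^1_{0,(0,0,0,0)}$ of $\cp$ is non-zero, since its coefficient of $\kappa_1$ is $60$.
\end{proof}

\subsection{General families}

\begin{proof}[Proof of Theorem~\ref{threg}]
By Lemma~\ref{local} we may assume that $Z$ is one point. Absorb into $h$ the factors for which $c_i(b_0)$ is not this point. A change of coordinate preserves the shape of $dy$, so we may assume that $dx=q\,d\zeta$ with $q$ a monic polynomial.

Suppose first that there is exactly one $c_i$. Translate $\zeta$ so that $c_1=0$. The family is then obtained by a change of base from the family $\Opol$ with $k=m_1-1\geq1$. That family is $\cp$-regular by Proposition~\ref{hartogs}.

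In general, enlarge the base so that the $c_i$ and the non-leading coefficients of $q$ are independent coordinates. Remove the locus where $q$ has a root of multiplicity at least three, and the loci $\{c_i=c_{i'},\ q(c_i)=0\}$ for $i\neq i'$. These have codimension at least two. At any remaining point, each root of $q$ is of one of three kinds:
\begin{itemize}
\item it equals exactly one $c_i$, which is the case just treated;
\item it is a double root and equals no $c_i$, so that Proposition~\ref{A2} applies;
\item it is a simple root and equals no $c_i$, so that its germ is regular.
\end{itemize}
By Lemma~\ref{local} the family is $\cp$-regular at these points. By Hartogs' theorem it is $\cp$-regular everywhere, and we conclude by restricting to the original base.
\end{proof}

\begin{remark}
Theorem~\ref{threg} fails if $dy$ is allowed a zero or a simple pole. Take $x=\frac12\zeta^2$ with the frame $d\zeta$, so that $E=0$. For $dy=(c-\zeta)^md\zeta$ with $m>0$ we have $\Omega_{0,3}=c^{-m}$. For $dy=d\zeta/(c-\zeta)$ we have $\Omega_{1,1}=c-\kappa_1/c$. In both cases the polar part is non-zero in cohomology, so it does not lie in $\cp$.
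\end{remark}

\begin{thebibliography}{99}

\bibitem{BCGS} Bouchard, V.; Chidambaram, N.K.; Giacchetto, A. and Shadrin, S.
\emph{Theta classes: generalized topological recursion, integrability and $\mathcal{W}$-constraints.}
arXiv:2505.11291.

\bibitem{CKPPPS} Canning, S.; Kong, B.; Pandharipande, R.; Petersen, D.; Pixton, A. and Schmitt, J.
\emph{A new tautological relation on $\Mbar_{2,14}$ in cohomology.}
arXiv:2611.17536.

\bibitem{CGG} Chidambaram, N.K.; Garcia-Failde, E. and Giacchetto, A.
\emph{Relations on $\Mbar_{g,n}$ and the negative $r$-spin Witten conjecture.}
Invent. Math. (2025). arXiv:2205.15621.

\bibitem{ChiTow} Chiodo, A.
\emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots.}
Compos. Math. {\bf 144} (2008), 1461--1496.

\bibitem{ClaRel} Clader, E.
\emph{Relations on $\Mbar_{g,n}$ via orbifold stable maps.}
Proc. Amer. Math. Soc. {\bf 145} (2017), 11--21.

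\bibitem{CJaPix} Clader, E. and Janda, F.
\emph{Pixton's double ramification cycle relations.}
Geom. Topol. {\bf 22} (2018), 1069--1108.

\bibitem{DOSS} Dunin-Barkowski, P.; Orantin, N.; Shadrin, S. and Spitz, L.
\emph{Identification of the Givental formula with the spectral curve topological recursion procedure.}
Comm. Math. Phys. {\bf 328} (2014), 669--700.

\bibitem{EynInv} Eynard, B.
\emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves.}
Commun. Number Theory Phys. {\bf 8} (2014), 541--588.

\bibitem{GJaFro} Genlik, D. and Janda, F.
\emph{From $3$-spin to negative $r$-spin: limits of cohomological field theories and tautological relations.}
arXiv:2609.36509.

\bibitem{GivGro} Givental, A.
\emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians.}
Mosc. Math. J. {\bf 1} (2001), 551--568.

\bibitem{JanP1} Janda, F.
\emph{Relations on $\Mbar_{g,n}$ via equivariant Gromov--Witten theory of $\mathbb{P}^1$.}
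Algebr. Geom. {\bf 4} (2017), 311--336.

\bibitem{JanFro} Janda, F.
\emph{Frobenius manifolds near the discriminant and relations in the tautological ring.}
Lett. Math. Phys. {\bf 108} (2018), 1649--1675.

\bibitem{JPPZ} Janda, F.; Pandharipande, R.; Pixton, A. and Zvonkine, D.
\emph{Double ramification cycles on the moduli spaces of curves.}
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 125} (2017), 221--266.

\bibitem{KNoPol} Kazarian, M. and Norbury, P.
\emph{Polynomial relations among kappa classes on the moduli space of curves.}
Int. Math. Res. Not. (2024). arXiv:2112.11672.

\bibitem{LevTra} Levinson, N.
\emph{Transformation of an analytic function of several variables to a canonical form.}
Duke Math. J. {\bf 28} (1961), 345--353.

\bibitem{LPSZ} Lewa\'nski, D.; Popolitov, A.; Shadrin, S. and Zvonkine, D.
\emph{Chiodo formulas for the $r$-th roots and topological recursion.}
Lett. Math. Phys. {\bf 107} (2017), 901--919.

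\bibitem{NorNew} Norbury, P.
\emph{A new cohomology class on the moduli space of curves.}
Geom. Topol. {\bf 27} (2023), 2695--2761.

\bibitem{PPZRel} Pandharipande, R.; Pixton, A. and Zvonkine, D.
\emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures.}
J. Amer. Math. Soc. {\bf 28} (2015), 279--309.

\bibitem{PixCon} Pixton, A.
\emph{Conjectural relations in the tautological ring of $\Mbar_{g,n}$.}
arXiv:1207.1918.

\bibitem{SaiHig} Saito, K.
\emph{The higher residue pairings $K_F^{(k)}$ for a family of hypersurface singular points.}
Proc. Sympos. Pure Math. {\bf 40}, Part 2 (1983), 441--463.

\bibitem{TelStr} Teleman, C.
\emph{The structure of 2D semi-simple field theories.}
Invent. Math. {\bf 188} (2012), 525--588.

\end{thebibliography}

\end{document}
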